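\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{caption}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\SRR}{\mathsf{SesquiRR}}

\title{A Counting Proof for Approximate Maximin Share Allocation\\ of Chores with Ordinal Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aziz, Li and Wu showed that Sesqui-Round Robin, which allocates indivisible chores to $n$ agents from their rankings alone, approximates the maximin share within $4/3$ for $n=2$, within $7/5$ for $n=3$, and within $5/3$ for $n\ge 4$.
We give a short counting proof of this theorem that handles all $n$ at once and yields the exact ratio $1+(n-1)/\lceil 3n/2\rceil$.
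The proof lists every chore once or twice, adds copies of at most two chores, and cuts the list into blocks of equal length, each of which pays for one chore of the agent.
\end{abstract}

\section{Introduction}

A standard benchmark for dividing indivisible chores among $n$ agents is the \emph{maximin share} (MMS) of \citet{Budish11}: the cost of the worst bundle when an agent splits the chores into $n$ bundles as well as she can.
Although this benchmark depends on numerical costs, it can be approximated by algorithms that see only rankings.
Round-robin achieves the ratio $2-1/n$ \citep{ARSW17}.
\citet{ALW20} lengthened its period from $n$ to $k=\lceil 3n/2\rceil$ by giving half of the agents a second turn.
Their main theorem is that the resulting algorithm, \emph{Sesqui-Round Robin} ($\SRR$), has ratio at most $4/3$ for two agents, $7/5$ for three, and $5/3$ in general.

The algorithm is hardly more complicated than round-robin, but its analysis takes several pages of cases.
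This suggests the following question.
\begin{quote}
\emph{Can Sesqui-Round Robin be analyzed as easily as round-robin, with no loss in its guarantees?}
\end{quote}

\subsection{Our results}

We show that it can.
Theorem~\ref{th:main} bounds the ratio of $\SRR$ by $(n+k-1)/k$, which gives all three guarantees of \citet[Theorem~3.3]{ALW20}.
This ratio is not new: it appears in ordinal scheduling \citep{LSV96} and in online chore allocation \citep{HT26}.
The contribution of this paper is the proof, which is self-contained.

For each agent we write down a list of chores, with repetitions, and estimate its cost in two ways.
Cutting it into blocks of length $k$ shows that it costs at least $k$ times her bundle.
Adding up its entries shows that it costs at most $n+k-1$ times her MMS.
The point is that a single choice of list works for all agents with two turns, who account for most of the original analysis.
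Their two positions in the period always sum to $2n+1$, so the agent's index cancels from the total.
Table~\ref{table:compare} shows what this removes.

\begin{table}[htbp]
\centering
\begin{tabular}{|l||c|c|}
\hline
 & \citet{ALW20} & This paper\\ \hline\hline
Values of $n$ & $2$, $3$ and $\ge 4$ separately & all together\\ \hline
Cases for the agent & $2+3+4$ & $2$ (one turn or two)\\ \hline
Heavy/light analysis of an MMS partition & needed & not needed\\ \hline
Maximization over unknown costs & in one and two variables & none\\ \hline
Ratio proved for $n\ge4$ & $5/3$ & $(n+k-1)/k$, tight\\ \hline
\end{tabular}
\caption{Two analyses of $\SRR$, where $k=\lceil 3n/2\rceil$.}
\label{table:compare}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:main} proves the theorem and then treats its tightness.
Earlier work is discussed in Section~\ref{sec:related}, and Section~\ref{sec:conclusion} draws two consequences from the proof.

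\section{Model and Preliminaries}\label{sec:prelim}

There are agents $N=\{1,\ldots,n\}$, where $n\ge2$, and items $M=\{1,\ldots,m\}$.
Item $j$ costs agent $i$ an amount $c_{ij}\ge0$, and a set $S$ costs her $c_i(S)=\sum_{j\in S}c_{ij}$.
A \emph{list} is a multiset of items, and its cost is counted with multiplicity.

\paragraph{MMS fairness.}
An allocation is a partition $(X_1,\ldots,X_n)$ of $M$ into possibly empty bundles.
Agent $i$ has maximin share
\[
\MMS_i=\min_{(Y_1,\ldots,Y_n)}\ \max_{h\in N}\ c_i(Y_h),
\]
with the minimum taken over all such partitions.
An allocation is \emph{$\alpha$-MMS} if $c_i(X_i)\le\alpha\cdot\MMS_i$ for every $i$.
We use only the following standard facts about $\MMS_i$.

\begin{lemma}\label{lem:mms}
If $c_{i1}\ge\cdots\ge c_{im}$, then
\[
c_i(M)\le n\cdot\MMS_i,\qquad
c_{ij}\le\MMS_i\ \text{ for all } j,\qquad
2c_{ij}\le\MMS_i\ \text{ for } j>n.
\]
\end{lemma}
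\begin{proof}
The items can be split into $n$ bundles of cost at most $\MMS_i$ each, which gives the first two bounds.
If $j>n$, one of these bundles contains two of the items $1,\ldots,j$, and so costs at least $2c_{ij}$.
\end{proof}

\paragraph{Ordinal Algorithm.}
An algorithm is \emph{ordinal} if it is told only how each agent ranks the items by cost, with ties broken arbitrarily.
It is \emph{$\alpha$-approximate MMS} if its output is $\alpha$-MMS for every choice of costs that agrees with these rankings.

\section{Approximate Maximin Share by Counting}\label{sec:main}

\subsection{Identical Rankings and Allocation Sequences}

A sequence $\pi\in N^m$ defines an ordinal algorithm: for $j=m,m-1,\ldots,1$, agent $\pi_j$ takes her most preferred remaining item.
At step $j$ she chooses among $j$ items, so she pays at most the $j$-th largest of her $m$ costs.
Reordering an agent's costs does not change her MMS.
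It therefore suffices to treat the case in which
\[
c_{i1}\ge c_{i2}\ge\cdots\ge c_{im}\quad\text{for all } i\in N
\]
and item $j$ goes to agent $\pi_j$.
This is the familiar reduction of \citet{BL16}; see \citet{HL21} for chores.
We work in this case from now on.

\subsection{Upper Bounds}

Let $k=n+\lceil n/2\rceil$.
Say that a list $L$ \emph{covers} a bundle $X=\{x_1<\cdots<x_s\}$ if, for each $\ell=1,\ldots,s$, at least $\ell k$ entries of $L$ lie in $\{1,\ldots,x_\ell\}$.

\begin{lemma}\label{lem:blocks}
If $L$ covers $X$, then $k\cdot c_i(X)\le c_i(L)$.
\end{lemma}
\begin{proof}
Sort $L$ by increasing item number and cut off $s$ consecutive blocks of $k$ entries from its start.
All entries of the $\ell$-th block lie in $\{1,\ldots,x_\ell\}$, so this block costs at least $k\cdot c_{ix_\ell}$.
Now sum over $\ell$.
\end{proof}

\paragraph{Sesqui-Round Robin ($\SRR$).}
The sequence of \citet{ALW20} consists of the first $m$ terms obtained by repeating the length-$k$ pattern
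\[
\big[\,1,2,\ldots,n,\ n,n-1,\ldots,\lfloor n/2\rfloor+1\,\big].
\]
Thus agent $i$ has a turn at position $i$ of the pattern.
If $i>\lfloor n/2\rfloor$, she has a second turn at position $i'=2n+1-i$, and $n<i'\le k$.

\begin{theorem}[Guarantee of Sesqui-Round Robin]\label{th:main}
For every $n\ge2$, $\SRR$ is $\frac{n+k-1}{k}$-approximate MMS.
This ratio is
\begin{itemize}
\item $4/3$ when $n=2$;
\item $7/5$ when $n=3$;
\item less than $5/3$ for every $n$.
\end{itemize}
\end{theorem}

\begin{proof}
Appending items of cost zero changes neither the cost of a bundle nor any MMS, so assume $m\ge k$.
Fix an agent $i$.
By Lemma~\ref{lem:blocks}, it is enough to cover her bundle $X_i$ by a list $L$ of cost at most $(n+k-1)\cdot\MMS_i$.

\smallskip\noindent
\textbf{One turn: $i\le\lfloor n/2\rfloor$.}
Her items are $i,\ i+k,\ i+2k,\ldots$\,.
Let $L$ consist of
\begin{center}
one copy of $M$ and $k-i$ extra copies of item $i$.
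\end{center}
There are $k$ entries up to item $i$.
Advancing by $k$ items adds one item of $X_i$ and $k$ entries of $L$, so $L$ covers $X_i$.
By Lemma~\ref{lem:mms}, $c_i(L)\le(n+k-i)\cdot\MMS_i\le(n+k-1)\cdot\MMS_i$.

\smallskip\noindent
\textbf{Two turns: $i>\lfloor n/2\rfloor$.}
Her items are $i,\ i',\ i+k,\ i'+k,\ldots$\,.
Let $L$ consist of
\begin{center}
two copies of $M$, \ $n-i$ extra copies of item $i$, \ and $2(k-i')$ extra copies of item $i'$.
\end{center}
There are $2i+(n-i)=n+i\ge k$ entries up to item $i$, and at least $2i'+2(k-i')=2k$ entries up to item $i'$.
Advancing by $k$ items adds two items of $X_i$ and at least $2k$ entries of $L$, so $L$ covers $X_i$.
Since $i'>n$ and $i+i'=2n+1$, Lemma~\ref{lem:mms} gives
\[
c_i(L)\le\big(2n+(n-i)+(k-i')\big)\cdot\MMS_i=(n+k-1)\cdot\MMS_i .
\]

Finally, $k=3$ for $n=2$, $k=5$ for $n=3$, and $k\ge 3n/2$ gives $(n-1)/k<2/3$ for every $n$.
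\end{proof}

\begin{example}
For $n=3$ the pattern is $[1,2,3,3,2]$.
The three lists begin as follows, with the extra copies in bold.
\[
\begin{array}{c|l|l}
i & X_i & L\\ \hline
1 & 1,6,11,\ldots & 1\ \mathbf{1}\ \mathbf{1}\ \mathbf{1}\ \mathbf{1}\ \mid\ 2\ 3\ 4\ 5\ 6\ \mid\ 7\ 8\ 9\ 10\ 11\ \mid\ \cdots\\
2 & 2,5,7,10,\ldots & 1\ 1\ 2\ 2\ \mathbf{2}\ \mid\ 3\ 3\ 4\ 4\ 5\ \mid\ 5\ 6\ 6\ 7\ 7\ \mid\ 8\ 8\ 9\ 9\ 10\ \mid\ \cdots\\
3 & 3,4,8,9,\ldots & 1\ 1\ 2\ 2\ 3\ \mid\ 3\ 4\ 4\ \mathbf{4}\ \mathbf{4}\ \mid\ 5\ 5\ 6\ 6\ 7\ \mid\ 7\ 8\ 8\ 9\ 9\ \mid\ \cdots
\end{array}
\]
Each block costs at least five times the corresponding item of $X_i$.
In units of $\MMS_i$, the lists cost at most $3+4$, $6+1$ and $6+2\cdot\frac12$, that is, at most $7$ each.
\end{example}

\subsection{Lower Bounds}

The ratio in Theorem~\ref{th:main} is exact for every $n$.
Suppose agent $1$ has one item of cost $k$, followed by $(n-1)k$ items of cost $1$.
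Then $\MMS_1=k$, while $\SRR$ gives her the first item and $n-1$ others, at a total cost of $n+k-1$.

For $n\le3$ no other deterministic ordinal algorithm does better.
This is not needed for Theorem~\ref{th:main}, but we include it for completeness.
The argument is that of \citet[Theorem~3.7]{ALW20}, with nine items in place of their growing instances for $n=3$.

\begin{theorem}[Optimality for Two and Three Agents]
Every deterministic ordinal algorithm has ratio at least $4/3$ when $n=2$, and at least $7/5$ when $n=3$.
\end{theorem}
\begin{proof}
Give all agents the same ranking.
This fixes the allocation, and we may then choose any non-increasing costs.

For $n=2$ take four items.
If the owner of item $1$ has a second item, the costs $(3,1,1,1)$ give her ratio at least $4/3$.
If not, the costs $(1,1,1,1)$ give the other agent ratio $3/2$.

For $n=3$ take nine items and suppose the ratio is below $7/5$.
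The costs $(1,1,1,0,\ldots,0)$ force items $1,2,3$ to have distinct owners, whom we call agents $1,2,3$ respectively.
The costs $(2,2,1,1,0,\ldots,0)$ then force item $4$ to go to agent $3$.
Five items remain, so one of the following holds.
\begin{itemize}
\item Agent $1$ has at least two of them. Under $(5,1,\ldots,1)$ she pays at least $7$, and $\MMS_1=5$.
\item Agent $2$ has at least three. Under $(7,7,1,\ldots,1)$ she pays at least $10$, and $\MMS_2=7$.
\item Agent $3$ has at least two. Under $(5,5,5,5,2,\ldots,2)$ she pays at least $14$, and $\MMS_3=10$.
\end{itemize}
In each case the ratio is at least $7/5$, a contradiction.
\end{proof}

\section{Related Works}\label{sec:related}

The algorithm and the bounds $4/3$, $7/5$ and $5/3$ for chores are taken from \citet{ALW20}.
Charging an item to a block of costlier items is the usual way to analyze round-robin, and their proof also uses it.
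Their blocks are intervals of $M$, each containing two items of a two-turn agent.
The intervals must be aligned differently according to the distance between her turns, and the one or two items that precede them need a separate estimate.
Doubling $M$ lets each of her items have its own block, and the extra copies take care of the start of the sequence.
Lemma~\ref{lem:blocks} is a form of the standard comparison of sums by prefix counts.
The pigeonhole bound in Lemma~\ref{lem:mms} is classical in scheduling, and \citet{ALW20} use a version of it for $n=3$.

\paragraph{Ordinal Scheduling.}
When all agents have the same costs, the MMS is the optimal makespan on $n$ identical machines.
For this problem \citet{LSV96} gave an ordinal algorithm with ratio $1+(n-1)/(n+\lceil n/2\rceil)$, which is optimal for $n=2,3$.
We learned of this connection from \citet{HT26}, who obtain the same ratio for chores that arrive online and may be reassigned, provided the number of chores is known modulo $k$.

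\paragraph{Other Picking Sequences.}
\citet{FH23} design different sequences with ratio $8/5$ for all $n$ and $13/9$ for $n=4$, and prove a lower bound of $3/2$ for large $n$.
These upper bounds improve on $5/3$, but they are not guarantees for $\SRR$, and we do not reprove them.
Our step-by-step comparison is with the arXiv version of \citet{ALW20}.
For \citet{LSV96}, \citet{FH23} and \citet{HT26} we rely on the stated results and have not examined the proofs of these ratios.

\section{Discussion and Conclusion}\label{sec:conclusion}

\paragraph{Why the Period Is $\lceil 3n/2\rceil$.}
Consider the pattern formed by the first $k$ terms of $[1,\ldots,n,n,\ldots,1]$, for any $n\le k\le 2n$.
The proof of the bound $(n+k-1)/k$ uses the value of $k$ only in the inequality $n+i\ge k$ for agents with two turns.
The first such agent is $i=2n+1-k$, so the proof applies whenever $2k\le 3n+1$.
The smallest choice, $k=n$, is round-robin with ratio $2-1/n$.
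The largest is $\SRR$.

\paragraph{A Stronger Benchmark.}
The maximin share enters the upper bound only through Lemma~\ref{lem:mms}.
Hence Theorem~\ref{th:main} remains true with $\MMS_i$ replaced by the possibly smaller quantity
\[
\max\{\,c_i(M)/n,\ c_{i1},\ 2c_{i,n+1}\,\}.
\]
In particular, it holds for the \emph{chore share} $\max\{c_i(M)/n,\ c_{i1},\ c_{in}+c_{i,n+1}\}$ of \citet{FH23}.

\paragraph{Conclusion.}
Two explicit lists give the exact guarantee of Sesqui-Round Robin for every number of agents.
It would be interesting to find equally simple lists for a sequence with ratio $8/5$ or better.

\end{document}
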